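\documentclass[a4paper,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\vol}{vol}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\U}{\mathcal{U}}

\title{A Bertini theorem for algebraic subgroups of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

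\begin{document}

\begin{abstract}
Let $V$ be a subvariety of a complex abelian variety $A$ that lies in no proper algebraic subgroup. We show that a single dense open subset of $V$ is transverse to every algebraic subgroup of $A$, of every dimension. This contains the abelian case of a conjecture of Ballini, Capuano and Ottolini. We also treat translates of subgroups by a group of finite rank, with an exceptional set whose degree is bounded in terms of $A$, $\deg V$ and the rank. These results use the abelian Zilber--Pink theorem and assume the Bombieri--Lang conjecture over number fields, of which a proof has recently been announced. Without that assumption we prove the conjecture over $\Qbar$ under a numerical condition, which holds for all surfaces and threefolds when $A$ has no elliptic factor.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a complex abelian variety and let $V\subseteq A$ be an irreducible closed subvariety that is not contained in a proper algebraic subgroup. The Zilber--Pink conjecture predicts that $V$ rarely meets a subgroup which is too small to meet it for reasons of dimension. For abelian varieties this has recently been proved over $\Qbar$ by OpenAI \cite[Theorems 1.1 and 1.2]{OAI}, and Barroero and Dill \cite[Theorem 1.5]{BD} had reduced the complex case to that one.

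\begin{thm}[\cite{OAI,BD}]\label{thm:ZP}
The points of $V$ that lie in an algebraic subgroup of codimension greater than $\dim V$ are not Zariski dense in $V$.
\end{thm}

Larger subgroups usually meet $V$ in a dense set, and the question becomes how they meet it. If subgroups behaved like general linear sections, the intersections would be transverse. For curves, results of this kind are due to March\'e and Maurin \cite{MM} in $\mathbb G_{\mathrm m}^2$, and to Ballini, Capuano and Ottolini \cite{BCO} in split semiabelian varieties over $\Qbar$. Corvaja, Demeio, Masser and Zannier, Ulmer and Urz\'ua, and Ottolini treated curves in families (see \cite[\S1]{BCO} for references). Amoroso, Sombra and Zannier \cite{ASZ} studied the related problem of multiple roots of sparse polynomials.

For higher dimension, the following is the abelian case of \cite[Conjecture 1.3]{BCO}, where $V$ is also assumed smooth.

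\begin{conj}\label{conj}
The smooth points $P\in V$ that lie in an algebraic subgroup $H$ with $\codim H\ge\dim V$ and $T_PV\cap T_PH\neq0$ are not Zariski dense in $V$.
\end{conj}

The authors of \cite{BCO} expect this to be at least as hard as Zilber--Pink, and they raise the possibility of a conditional proof. Besides Theorem \ref{thm:ZP}, we use the weak form of the Bombieri--Lang conjecture:
\begin{itemize}
\item[(BL)] \emph{On a variety of general type and positive dimension over a number field, the rational points are not Zariski dense.}
\end{itemize}
OpenAI has announced a proof of the strong Bombieri--Lang conjecture, which contains (BL); see the account in \cite[\S1]{Cartan}. We have not examined that proof, so we display (BL) as a hypothesis wherever it is used. Our main result has no restriction on the dimension of the subgroup and no non-degeneracy condition on $V$.

\begin{thm}\label{thm:main}
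Assume \textup{(BL)}. Let $A$ be a complex abelian variety and let $V\subseteq A$ be an irreducible subvariety that is not contained in a proper algebraic subgroup. There is a dense open subset $U$ of the smooth locus of $V$ such that
\[
T_PV+T_PH=T_PA
\]
for every algebraic subgroup $H\subseteq A$ and every $P\in U\cap H$. In particular, Conjecture \ref{conj} holds.
\end{thm}

Thus all the schemes $U\cap H$ are smooth, and they are either empty or of the expected dimension. The range $\codim H>\dim V$ is Theorem \ref{thm:ZP}, and the range $\codim H\ge\dim V$ is Conjecture \ref{conj}. Having all the remaining subgroups as well allows us to make the statement uniform. We say that a subvariety \emph{generates} $A$ if it is not contained in a translate of a proper abelian subvariety.

\begin{thm}\label{thm:uniform}
Assume \textup{(BL)}. Let $A\subseteq\P^N$ be a complex abelian variety and let $D,r\ge0$. There is a constant $c=c(A,D,r)$ with the following property. Let $V$ be an irreducible subvariety of degree at most $D$ that generates $A$, and let $\Gamma\subseteq A(\C)$ be a subgroup of rank at most $r$. Then there is a hypersurface of degree at most $c$, not containing $V$, outside which the smooth locus of $V$ is transverse to $\gamma+H$ for all $\gamma\in\Gamma$ and all algebraic subgroups $H$.
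\end{thm}

Our third result does not use (BL).

\begin{thm}\label{thm:uncond}
Let $A$ and $V$ be as in Theorem \ref{thm:main} and defined over $\Qbar$, and let $A_0$ be the abelian subvariety generated by $V-V$. Suppose that
\[
\dim S+\dim S'>\dim V
\]
whenever $S$ is a simple isogeny factor of both $A_0$ and $A/A_0$, and $S'$ is a simple isogeny factor of $A_0$. Then Conjecture \ref{conj} holds for $V$.
\end{thm}

The condition holds for all curves, for all $V$ that generate $A$, and for all surfaces and threefolds when $A$ has no elliptic factor.

\medskip
To prove Theorem \ref{thm:main}, we regard a generic sequence of non-transverse intersections as one point over an ultrapower. We then consider the largest quotient of $A$ in which the sequence has bounded degree. Along the kernel of this quotient the points have many Galois conjugates. Applying Theorem \ref{thm:ZP} to tuples of differences of conjugates gives a family of dimension inequalities, which Ax's theorem turns into transversality. The use of differences of conjugates goes back to Bombieri, Habegger, Masser and Zannier \cite{BHMZ}. This step is unconditional.

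In the quotient, points of bounded degree give rational points on a variety $Z/G$, where $Z$ lies in an abelian variety and $G$ is finite. This variety may be rational, so (BL) says nothing about it directly. However, the points lie in subgroups, and Kummer theory lets them lift to a tower of \'etale covers $Z_n$ of $Z$. After removing two kinds of harmless factors, we show that $Z_n/G$ is of general type for large $n$. For curves, this resembles the use of covers of large gonality by Frey \cite{Frey} and by Cadoret and Tamagawa \cite{CT}.

Theorem \ref{thm:uniform} follows by passing to fibre powers, in the spirit of \cite{CHM}. For Theorem \ref{thm:uncond} we replace (BL) by the Mordell--Weil theorem, applied to traces, and by a height inequality.

We do not prove the conjecture of \cite{BCO} for groups with a toric part. Kummer covers of a subvariety of a torus ramify at infinity and can all be rational, so our use of (BL) does not carry over. Our constants are not effective.

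\section{Reduction steps}\label{sec:red}

Let $K\subset\C$ be a finitely generated field and let $k$ be its algebraic closure in $\C$. We replace $K$ by a finite extension whenever convenient. In particular, the abelian varieties under discussion and their endomorphisms are defined over $K$, and hence so are their abelian subvarieties. We identify all tangent spaces of an abelian variety $B$ with $\Lie B$.

Fix a non-principal ultrafilter $\U$ on $\N$ and put $\Omega=k^\N/\U$, an algebraically closed field. Limits, and the words ``almost all $i$'', refer to $\U$. A sequence of points $x_i\in B(k)$ defines a point $x\in B(\Omega)$. The \emph{locus} of $x$ over an algebraically closed subfield of $\Omega$ is the smallest subvariety defined over that subfield which contains $x$. When no field is named we mean $k$. We will use the following consequence of a diagonal argument: if an ultraproduct of sets is Zariski dense in an irreducible variety, then it contains a point that is generic over any given countable field of definition.

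Write ${}^*K=K^\N/\U$. We consider the fields
\[
k\subset F_0\subset F\subset\Omega,
\]
where $F_0$ is the union of the ${}^*K'$ for $K'/K$ finite, and $F$ consists of the sequences of bounded degree over $K$. Then $F$ is the algebraic closure of ${}^*K$, and of $F_0$. A finite Galois extension of ${}^*K$ is an ultraproduct of Galois extensions of $K$ with the same group. Hence an element of $\Gal(F/{}^*K)$ acts on any finite set of elements through a sequence $\sigma_i\in\Gal(k/K)$. In particular, it commutes with every sequence of endomorphisms of $B$.

A sequence $H=(H_i)$ of algebraic subgroups of $B$ defines a subspace $\Lie H$ of $\Lie B\otimes\Omega$, which is defined over $F_0$. We will prove Theorem \ref{thm:main} in the following form.

\begin{thm}\label{thm:seq}
Assume \textup{(BL)}. Let $B$ be an abelian variety over $k$ and let $x\in B(\Omega)$ be a point whose locus $Z$ generates $B$. Let $\Gamma\subset B(k)$ be a subgroup of finite rank, and let $H_i$ be abelian subvarieties with $x_i\in H_i+\Gamma$. Then
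\begin{equation}\label{eq:transverse}
T_xZ+\Lie H=\Lie B.
\end{equation}
\end{thm}

\begin{lemma}\label{lem:coset}
Let $V\subseteq A$ be defined over $k$ and not contained in a proper algebraic subgroup. Let $v\in V(k)$ and let $A_0$ be generated by $V-v$. There is a subgroup $\Gamma\subset A_0(k)$ of finite rank such that, whenever $P\in V(k)$ lies in an algebraic subgroup $H$,
\[
H+A_0=A\qquad\text{and}\qquad P-v\in(H\cap A_0)^0+\Gamma .
\]
\end{lemma}

\begin{proof}
The subgroup $H+A_0$ contains $V$, so it is $A$. Let $\Gamma$ be the division hull of $\Hom(A,A_0)v$ and let $q\colon A\to A/H$ be the quotient map. By Poincar\'e reducibility there are $\psi\colon A/H\to A_0$ and $n\ge1$ such that $\psi q-n$ maps $A_0$ into $(H\cap A_0)^0$. Since $q(P)=0$, we get $n(P-v)\in(H\cap A_0)^0-\psi q(v)$.
\end{proof}

\begin{proof}[Theorem \ref{thm:seq} implies Theorem \ref{thm:main}]
Choose $K$ so that $A$ and $V$ are defined over it. For each $H$, the smooth points of $V$ at which $V$ meets $H$ non-transversally form a constructible set defined over $k$. If the union of these sets is dense, then so is the set of its $k$-points. As $k$ is countable, we can then choose non-transverse intersections $P_i\in V(k)\cap H_i$ such that $P=(P_i)$ has locus $V$. Lemma \ref{lem:coset} and Theorem \ref{thm:seq} give $\Lie A_0\subseteq T_PV+\Lie H$ and $\Lie A_0+\Lie H=\Lie A$. So the intersection at $P_i$ is transverse for almost all $i$, a contradiction.
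\end{proof}

\section{The part of unbounded degree}

We need the following consequence of Ax's theorem. For an abelian subvariety $B'\subseteq B$, we write $Y/B'$ for the image of a subvariety $Y$ in $B/B'$.

\begin{lemma}\label{lem:ax}
Let $Y$ be an irreducible subvariety of an abelian variety $B$ over an algebraically closed field of characteristic zero, and let $\lambda$ be a linear map on $\Lie B$. There is an abelian subvariety $B'$ such that, for general $y\in Y$,
\[
\rk(\lambda|T_yY)\ge\dim Y/B'+\rk(\lambda|\Lie B').
\]
\end{lemma}

\begin{proof}
We may work over $\C$. Let $\rho$ be the generic rank of $\lambda|T_yY$. There are countably many abelian subvarieties $B'$, so for very general $y$ the set $Y\cap(y+B')$ has dimension $\dim Y-\dim Y/B'$ at $y$ for all of them.

The fibre through $y$ of the locally defined map $\lambda\circ\log$ on $Y$ is a smooth germ of dimension $\dim Y-\rho$. Let $W$ be its Zariski closure and let $y+B'$ be the smallest coset containing $W$. The germ lies in $y+\exp(\ker\lambda\cap\Lie B')$. Ax's theorem \cite{Ax}, in the form \cite[Theorem 5.3]{HP}, gives
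\[
\dim B'-\dim W\le\dim(\ker\lambda\cap\Lie B')-(\dim Y-\rho).
\]
Since $\dim W\le\dim Y-\dim Y/B'$, the lemma follows.
\end{proof}

Let $B,x,\Gamma,H$ be as in Theorem \ref{thm:seq}, but do not assume (BL). Let $Y$ be the locus of $x$ over $F$, and let $B_1$ be the abelian subvariety generated by $Y-Y$. It is defined over $k$, and the image of $x$ in $B/B_1$ is an $F$-point.

\begin{prop}\label{prop:large}
We have $\Lie B_1=T_xY+(\Lie H\cap\Lie B_1)$.
\end{prop}

\begin{proof}
Enlarge $K$ so that every point of $\Gamma$ has a non-zero multiple in $B(K)$. Choose generators of the homogeneous ideal of $Y$ in a projective embedding of $B$, and let $K_i$ be generated over $K$ by the $i$-th terms of their coefficients. The degrees $[K_i:K]$ are bounded. Let $\Sigma\subseteq Y(\Omega)$ be the ultraproduct of the orbits $\Gal(k/K_i)x_i$.

The set $\Sigma$ is Zariski dense in $Y$. Indeed, the forms of a given degree that vanish on the $i$-th orbit are spanned by forms over $K_i$. So if some form vanished on $\Sigma$ but not on $Y$, there would be one with coefficients in $F$. It would vanish at $x$, contrary to the definition of $Y$.

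Put $H_i'=(H_i\cap B_1)^0$. We claim that for every abelian subvariety $B'\subseteq B_1$,
\begin{equation}\label{eq:ineq}
\dim Y/B'\ \ge\ b:=\lim_i\,\dim B_1/(B'+H_i').
\end{equation}
Let $E\subset F$ be an algebraically closed field of definition of $Y$, of finite transcendence degree $c$ over $k$. Choose points $x^{(0)},\dots,x^{(m)}\in\Sigma$ that are generic in $Y$ and independent over $E$. Put
\[
w=(x^{(j)}-x^{(0)})_{1\le j\le m}\in(B_1/B')^m(\Omega).
\]
The locus $W$ of $w$ over $k$ has dimension at most $c+(m+1)\dim Y/B'$. Over $\Omega$ it contains $((Y-x^{(0)})/B')^m$, so it generates $(B_1/B')^m$.

Two conjugates of a point of $H_i+\Gamma$ differ by a point of $H_i$ plus a torsion point. For almost all $i$ the differences $x^{(j)}_i-x^{(0)}_i$ also lie in $B_1$. Hence $w_i$ lies in an algebraic subgroup of codimension $mb$. These points $w_i$ are dense in $W$, so Theorem \ref{thm:ZP} gives
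\[
mb\le c+(m+1)\dim Y/B'.
\]
Letting $m\to\infty$ proves \eqref{eq:ineq}.

Now let $\lambda\colon\Lie B_1\to\Lie B/\Lie H$ be the natural map, which is defined over $F$. We have $b=\rk\lambda-\rk(\lambda|\Lie B')$. By \eqref{eq:ineq} and Lemma \ref{lem:ax}, applied to a translate of $Y$ in $B_1$, we get $\rk(\lambda|T_yY)=\rk\lambda$ on a dense open subset of $Y$ defined over $F$. This subset contains $x$.
\end{proof}

\section{Varieties of general type}

We first extend (BL) to finitely generated fields. We use the theorem of Abramovich \cite{Abr}: a sufficiently high fibre power of a family of varieties of general type and positive dimension dominates a variety of general type and positive dimension.

\begin{lemma}\label{lem:BL}
Assume \textup{(BL)}. Then the function field of a variety of general type and positive dimension over $k$ has no $k$-embedding into $F_0$.
\end{lemma}

\begin{proof}
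Such an embedding gives, after enlarging $K$, a variety $W$ of general type over $K$ with $W(K)$ dense. We may assume that $K$ is Galois over a purely transcendental extension $K_0$ of $\Q$.

The Weil restriction of $W$ to $K_0$ becomes $\prod_\sigma W^\sigma$ over $K$. Some component $W_1$ of the closure of its $K_0$-points dominates $W$. This component has dense $K_0$-points, so it is geometrically irreducible, and by conjugation it dominates every $W^\sigma$.

The variety $W_1$ is of general type. To see this, consider its images in the partial products, adding one factor at a time. At each step a component of a very general fibre passes through a very general point of some $W^\sigma$, so it is of general type. Additivity of the Kodaira dimension over a base of general type \cite{Vie} then applies.

Spread $W_1$ out to a family over an open subset of an affine space over $\Q$. The $\Q$-points of the base are dense, and $W_1^n(K_0)$ is dense for all $n$. So the $\Q$-points are dense in the main component of every fibre power. Abramovich's theorem now contradicts (BL).
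\end{proof}

The next lemma is proved by counting pluricanonical forms that vanish along the fixed loci, a method familiar from the study of moduli spaces \cite{Tai}.

\begin{lemma}\label{lem:quotient}
Let $Z$ be a smooth projective variety of general type and dimension $e\ge1$ over $k$, with an action of a finite group $G$. There is $\eta>0$ with the following property. Let $p\colon Z'\to Z$ be a connected finite \'etale cover to which the action lifts. Suppose that each $g\in G$ either acts trivially on $Z'$ or has at most $\eta\deg p$ fixed points in every fibre of $p$. Then $Z'/G$ is of general type.
\end{lemma}

\begin{proof}
Put $b=|G|$. Let $R_m\subseteq H^0(Z',mK_{Z'})$ consist of the forms that vanish to order at least $bm$ along the fixed locus of each $g$ acting non-trivially on $Z'$. We estimate $\dim R_m$ as $m\to\infty$. Since $p$ is \'etale,
\[
h^0(Z',mK_{Z'})=\deg p\cdot\vol(K_Z)\,m^e/e!+o(m^e).
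\]

A non-trivial deck transformation has no fixed points, so only the $g$ acting non-trivially on $Z$ impose conditions. Let $Y$ be a component of the fixed locus of such a $g$ on $Z$. It is smooth, of some codimension $a\ge1$. On $p^{-1}(Y)$ the element $g$ acts as an automorphism over $Y$. Hence its fixed points there form an \'etale cover $Y'\to Y$, of degree at most $\eta\deg p$.

Choose a very ample line bundle $M$ on $Y$, independently of $p$, with injections of sheaves $K_Z|_Y\to M$ and $N_Y^\vee\to M^{\oplus a}$. The number of conditions imposed along $Y'$ is at most
\[
\sum_{j<bm}h^0\bigl(Y',p^*(\mathrm{Sym}^jN_Y^\vee\otimes K_Z^m)\bigr)
\le(bm)^a\,h^0\bigl(Y',p^*M^{(b+1)m}\bigr).
\]
This is at most $C\eta\deg p\cdot m^e+o(m^e)$, where $C$ depends only on $Z$ and $G$. So for small $\eta$ we have $\dim R_m\gg m^e$.

The ring $R=\bigoplus R_m$ is the section ring of a divisor on a blow-up of $Z'$, and we have shown that this divisor is big. Hence $R$ has transcendence degree $e+1$, and so does $R^G$.

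It remains to check that each $\omega\in R_m^G$ is regular on a smooth model of $Z'/G$. Let $v$ be a divisorial valuation of $k(Z')^G$. Let $w$ be a normalized valuation of $k(Z')$ above it, with ramification index $\rho\le b$. Then
\[
w(\omega)=\rho\,v(\omega)+m(\rho-1).
\]
We have $w(\omega)\ge0$ because $Z'$ is smooth, which settles the case $\rho=1$. If $\rho>1$, a non-trivial element of the inertia group fixes the centre of $w$ on $Z'$ pointwise. Then $w(\omega)\ge bm$, and again $v(\omega)\ge0$.
\end{proof}

\section{The part of bounded degree}

Call $x\in B(F)$ \emph{equivariant} if for each $\sigma\in\Gal(F/F_0)$ there are a group automorphism $g_\sigma$ of $B$ and a point $c_\sigma\in B(k)$ with
\[
\sigma x=g_\sigma x+c_\sigma .
\]
In this case $L=F_0(x)$ is Galois over $F_0$, and we write $G$ for its group. If the locus $Z$ of $x$ generates $B$, then $g_\sigma$ and $c_\sigma$ depend only on the image of $\sigma$ in $G$. The maps $z\mapsto g_\sigma z+c_\sigma$ then form a finite group preserving $Z$.

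\begin{prop}\label{prop:equiv}
Theorem \ref{thm:seq} holds when $x\in B(F)$ is equivariant.
\end{prop}

\begin{proof}
We argue by induction on $\dim B$, the case $B=0$ being trivial.

\emph{Step 1: the minimal subgroups.}
Enlarge $K$ so that the $c_\sigma$ are $K$-rational and $\Gamma$ lies in the division hull of $B(K)$. This hull has finite rank by the Lang--N\'eron theorem, and we may replace $\Gamma$ by it. Put
\[
I_i=\{\varphi\in\End B:\varphi(x_i)\in\Gamma\}.
\]
This is a left ideal, and $\End B/I_i$ is torsion-free. By Poincar\'e reducibility, the identity component of $\bigcap_{\varphi\in I_i}\ker\varphi$ is the smallest abelian subvariety $H_i$ with $x_i\in H_i+\Gamma$. It suffices to prove \eqref{eq:transverse} for these $H_i$. The point $g_\sigma x_i+c_\sigma$ is conjugate to $x_i$ over $K$. Hence $I_ig_\sigma=I_i$ and $g_\sigma H_i=H_i$ for almost all $i$.

\emph{Step 2: removing two kinds of factors.}
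Let $B'$ be either the identity component of the stabilizer of $Z$, or the largest abelian subvariety contained in $H_i$ for almost all $i$. In both cases $B'$ is stable under the $g_\sigma$, and $\Lie B'\subseteq T_xZ+\Lie H$. If $B'\ne0$, we conclude by applying the induction hypothesis to the image of $x$ in $B/B'$.

We may therefore assume that $B\ne0$, that $Z$ has finite stabilizer, and that no non-zero abelian subvariety lies in almost all $H_i$. By Ueno's theorem \cite{Ueno}, $Z$ is of general type, and its dimension is positive. We will derive a contradiction.

\emph{Step 3: a tower of covers.}
Choose $y_n\in B(F)$ with $2^ny_n=x$. All points of $B[2^n]$ are $L$-rational, so
\[
T_n=\{\tau y_n-y_n:\tau\in\Gal(F/L)\}
\]
is a subgroup of $B[2^n]$. For $\sigma\in\Gal(F/F_0)$ we have $\sigma y_n-g_\sigma y_n\in B(k)$. If $\tau'=\sigma\tau\sigma^{-1}$, it follows that
\[
g_\sigma(\tau'y_n-y_n)=\tau'\sigma y_n-\sigma y_n=\tau y_n-y_n .
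\]
Thus $T_n$ is stable under the $g_\sigma$.

Put $B_n=B/T_n$. Multiplication by $2^n$ induces an isogeny $B_n\to B$ with kernel $D_n=B[2^n]/T_n$. The image $z_n$ of $y_n$ in $B_n$ is $L$-rational and equivariant, with linear parts induced by the $g_\sigma$. So $G$ acts on the locus $Z_n$ of $z_n$, and
\begin{equation}\label{eq:invariants}
k(Z_n)^G=k(z_n)^G\subseteq F_0 .
\end{equation}

Let $\widetilde Z$ be a $G$-equivariant resolution of $Z$. Let $\widetilde Z_n$ be the component of $\widetilde Z\times_BB_n$ that is birational to $Z_n$. It is an \'etale cover of $\widetilde Z$ with a compatible action of $G$. Since $Z$ generates $B$, the image of $\pi_1(\widetilde Z)$ has finite index in $\pi_1(B)$. Therefore
\begin{equation}\label{eq:degree}
\deg(\widetilde Z_n/\widetilde Z)\gg|D_n|,
\end{equation}
with a constant independent of $n$.

\emph{Step 4: few fixed points.}
Let $g=g_\sigma\neq1$ have order $o$, and put $\nu=1+g+\dots+g^{o-1}$. We claim that
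\begin{equation}\label{eq:few}
|D_n|/|D_n^g|=|(g-1)D_n|\longrightarrow\infty\qquad(n\to\infty).
\end{equation}

By Step 2, $(g-1)B\not\subseteq H_i$ for almost all $i$. So there is $\psi_i\in I_i$ with $\psi_i(g-1)\ne0$. Dividing this element by an integer, we get $\varphi_i\in I_i$ that is primitive in $\End B$ and satisfies $\varphi_i\nu=0$. Let $\varphi_\infty\in\End B\otimes\Z_2$ be the limit of the $\varphi_i$. Then $\varphi_\infty\ne0$ and $\varphi_\infty\nu=0$, which forces $\varphi_\infty(g-1)\ne0$.

We show that $\varphi_\infty$ kills $T_n$. The points $\varphi_i(x_i)\in\Gamma$ have bounded degree over $K$. The differences of their conjugates are torsion points of bounded degree, and there are only finitely many such points. Hence $N\varphi_i(x_i)\in B(K)$ for a fixed $N$, and all the $\varphi_i(x_i)$ lie in one finitely generated subgroup of $B(k)$.

Dividing the generators of this subgroup by $2^n$, we find $\gamma\in B(F_0)$ with $2^n\gamma=\varphi(x)$, where $\varphi=(\varphi_i)$. Then $\varphi(y_n)-\gamma\in B[2^n]$, so $\varphi(y_n)\in B(F_0)$. Consequently $\varphi(\tau y_n-y_n)=0$ for $\tau\in\Gal(F/L)$. Since $\varphi$ and $\varphi_\infty$ agree on $B[2^n]$, we get $\varphi_\infty T_n=0$.

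Thus $\varphi_\infty$ maps $(g-1)D_n$ onto $\varphi_\infty(g-1)B[2^n]$. The order of this group tends to infinity, because $\End B\otimes\Z_2$ acts faithfully on the $2$-adic Tate module. This proves \eqref{eq:few}.

\emph{Step 5: conclusion.}
If $g_\sigma=1$, then $\sigma$ acts on $B_n$ by a translation. So it acts on $\widetilde Z_n$ trivially or without fixed points. If $g_\sigma\ne1$, two fixed points of $\sigma$ in one fibre of $\widetilde Z_n\to\widetilde Z$ differ by an element of $D_n^{g_\sigma}$. By \eqref{eq:degree} and \eqref{eq:few}, Lemma \ref{lem:quotient} applies for large $n$. Then $Z_n/G$ is of general type, and \eqref{eq:invariants} contradicts Lemma \ref{lem:BL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seq}]
By Proposition \ref{prop:large} we have $\Lie B_1\subseteq T_xZ+\Lie H$. We may therefore pass to $B/B_1$ and assume that $x\in B(F)$.

Let $\tilde x\in B^m(F)$ be the tuple of conjugates of $x$ over $F_0$, with first entry $x$. The Galois group permutes its entries. Let $c+\tilde B$ be the smallest coset containing the locus of $\tilde x$, with $c\in B^m(k)$. Then $\tilde x-c$ is an equivariant point of $\tilde B$ whose locus generates $\tilde B$.

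The first projection $p\colon\tilde B\to B$ is surjective, because $Z$ generates $B$. Put $\tilde H_i=p^{-1}(H_i)^0$. Lifting $\Gamma$ and the first entry of $c$ to $\tilde B$ and adding the torsion, we get a group $\tilde\Gamma$ of finite rank with $\tilde x_i-c\in\tilde H_i+\tilde\Gamma$. Proposition \ref{prop:equiv} gives \eqref{eq:transverse} for $\tilde x-c$ and $\tilde H$. Applying $dp$ gives it for $x$ and $H$.
\end{proof}

\section{Proof of Theorem \ref{thm:uniform}}

Suppose that the theorem fails. Then for each $i$ there is a pair $(V_i,\Gamma_i)$ as in the statement such that every form of degree at most $i$ that vanishes on the set $\Sigma_i$ of non-transverse points vanishes on $V_i$. Let $\gamma_i\in A^r(\C)$ be a tuple spanning $\Gamma_i\otimes\Q$.

Over $\C^\N/\U$, the $V_i$ define an irreducible variety $V$ that generates $A$, and the ultraproduct $\Sigma$ of the $\Sigma_i$ is dense in $V$. Let $A$ be defined over $k$. Let $E$ be an algebraically closed field of finite transcendence degree $e$ over $k$, over which $V$ and $\gamma=(\gamma_i)$ are defined. Put $m=e+1$ and choose $P_1,\dots,P_m\in\Sigma$ generic in $V$ and independent over $E$. Let $W$ be the locus over $k$ of $x=(P_1,\dots,P_m,\gamma)$. Then
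\[
V^m\times\{\gamma\}\subseteq W,\qquad\dim W\le m\dim V+e .
\]

The smallest algebraic subgroup containing $W$ has the form $A^m\times B'$. After replacing $\gamma$ by a multiple, it is connected. Apply Theorem \ref{thm:main} to $W$ in this abelian variety. The largest open set $U$ with the stated property is invariant under $\mathrm{Aut}(\C/k)$. So it is defined over $k$, and $x_i\in U$ for almost all $i$.

Fix such an $i$. For each $j$, the variety $V_i$ is not transverse at $P_{j,i}$ to the translate of some subgroup $H_j$ by a point of $\Gamma_i$. Let $q_j\colon A\to A/H_j$ be the quotient map. There are $n\ge1$ and homomorphisms $\psi_j\colon B'\to A/H_j$ with $nq_j(P_{j,i})=\psi_j(\gamma_i)$. Thus $x_i$ lies in the kernel of the surjection
\[
\Phi\colon A^m\times B'\to\prod_jA/H_j,\qquad(a_1,\dots,a_m,b)\mapsto\bigl(nq_j(a_j)-\psi_j(b)\bigr)_j .
\]
Since $x_i\in U$, the map $d\Phi$ is surjective on $T_{x_i}W$. For almost all $i$, the subspace $\bigoplus_jT_{P_{j,i}}V_i$ has codimension at most $e$ in $T_{x_i}W$. But its image under $d\Phi$ has codimension at least $m=e+1$, a contradiction. \qed

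\section{A height inequality}

In this section and the next, $k=\Qbar$ and we do not assume (BL). We write $\hat h$ for N\'eron--Tate heights attached to fixed symmetric ample line bundles.

\begin{prop}\label{prop:height}
Let $B\neq0$ and $x\in B(\Omega)$. Suppose that $\hat h(f(x_i))\to\infty$ for every non-zero homomorphism $f$ from $B$ to an abelian variety. If the $x_i$ lie in algebraic subgroups of codimension $r$, then the locus of $x$ has dimension greater than $r$.
\end{prop}

For a non-degenerate locus this follows from Habegger's bounded height theorem \cite{Hab}, and a related result for tori is in \cite{AMZ}. We follow the separation into height scales of \cite[\S\S2--3]{OAI}. That paper gives ``at least $r$'', and we need the strict inequality.

Call $x=(x_1,\dots,x_m)\in(B_1\times\dots\times B_m)(\Omega)$ \emph{graded} if $m\ge1$, the $B_j$ are non-zero, and there are positive sequences $h_1,\dots,h_m$ with
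\[
h_1\to\infty,\qquad h_j=o(h_{j+1}),\qquad\hat h(f(x_j))\asymp h_j
\]
for every non-zero homomorphism $f$ from $B_j$. Here and below we suppress the sequence index $i$. The elements of $\Omega$ of height $o(h_j)$ form an algebraically closed field $\Omega_j$. Let $Z_j$ be the locus of $x_j$ over $\Omega_j$, and put
\[
e_j=\dim Z_j\ge1,\qquad Z=\prod Z_j,\qquad e=\dim Z .
\]
An \emph{approximate relation} is an element $\lambda=(\lambda_j)\in\Hom(\prod B_j,C)\otimes\R$, for some abelian variety $C$, such that
\[
\hat h\Bigl(\sum_jh_j^{-1/2}\lambda_j(x_j)\Bigr)\to0 .
\]
Fix an embedding of $\Omega$ into $\C$ over $\Qbar$. Then $\lambda$ acts on complex Lie algebras and on the tangent spaces of $Z$.

\begin{lemma}\label{lem:vojta}
An approximate relation is not injective on the tangent space of $Z$ at any smooth point.
\end{lemma}

\begin{proof}
We use the method of Vojta and Faltings. Let $L_j$ and $L_C$ be symmetric very ample line bundles on $B_j$ and $C$. If the lemma fails, then $\alpha=(\lambda^*L_C)^e\cdot Z>0$.

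Put $Q=h_m^2$, $a_j=\lfloor(Q/h_j)^{1/2}\rfloor$, $d_j=a_j^2$ and $\Delta=\prod d_j^{e_j}$. Choose homomorphisms $\varphi_j$ at bounded distance from $a_j\lambda_j$. Set $\varphi=\sum\varphi_j$, $M=\varphi^*L_C$ and $N=\sum d_jL_j$. Then $\kappa N-M$ is ample for a fixed integer $\kappa\ge1$, and
\[
\hat h_M(x)=o(Q),\quad\hat h_N(x)\asymp Q,\quad M^e\cdot Z=(\alpha+o(1))\Delta,\quad N^e\cdot Z=O(\Delta).
\]
The third estimate holds because, by the K\"unneth formula, $M^e\cdot Z$ is homogeneous of degree $2e_j$ in $\varphi_j$. With their canonical adelic metrics, $\bar M$, $\bar N$ and $\kappa\bar N-\bar M$ are nef. Since $Z_j$ has bounded degree and height $o(h_j)$, we have $\bar N^{e+1}\cdot Z=o(\Delta Q)$.

\emph{A small section.}
Let $\bar M(c)$ be $\bar M$ with its metric rescaled so that heights increase by $c>0$. On $Z$ we have
\[
\bar M(c)^{e+1}\ge(e+1)c\,M^e,\qquad
\bar M(c)^e\cdot\bar N\le\kappa^e\bar N^{e+1}+ec\,\kappa^{e-1}N^e .
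\]
So $\bar M(c)^{e+1}>(e+1)\varepsilon\,\bar M(c)^e\cdot\bar N$ for a small fixed rational $\varepsilon>0$ and some $c=o(Q)$. By Yuan's arithmetic Siu inequality \cite[Theorem 2.2]{Yuan}, $\bar M(c)-\varepsilon\bar N$ is big. Hence for all large and sufficiently divisible $\nu$ there is a non-zero $s\in H^0(Z,\nu(M-\varepsilon N))$ with
\[
\sum_v\log\sup\|s\|_v\le\nu c .
\]
Sums over places are normalized as for the absolute height.

\emph{The index at $x$.}
Pull back by $[n]$ a generating family of sections of a multiple of $\kappa N-M$. This gives sections $t_l$ of $\nu(\kappa N-M)$, with $\nu$ proportional to $n^2$, such that $\sum_v\sup\bigl|\log\max_l\|t_l\|_v\bigr|$ is independent of $n$. For each $i$, take $n$ so large and divisible that this sum is at most $\nu$ and that $s$ exists. The products $f_l=st_l$ are sections of $\nu(\kappa-\varepsilon)N$.

After a fixed linear change of coordinates, the first $e_j+1$ coordinates define a finite map $p_j\colon Z_j\to\P^{e_j}$. It is \'etale at $x_j$, and so provides local parameters there. By Eisenstein's theorem, the affine coordinates of $Z_j$ are power series in these parameters whose coefficients of order $u\ge1$ are bounded by $A_{j,v}^u$ at each place $v$. Here $A_{j,v}\ge1$ and $\sum_v\log A_{j,v}=O(h_j)$.

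We apply Cauchy's estimates on polydiscs of radii $A_{j,v}^{-1}$, divided by a constant at the archimedean places. They show that the vector of Taylor coefficients of the $f_l$ of multi-order $\iota=(\iota_1,\dots,\iota_m)$, if non-zero, has projective height at most
\[
\nu(\kappa-\varepsilon)\hat h_N(x)+o(\nu Q)+O\Bigl(\sum_j|\iota_j|h_j\Bigr).
\]

Choose $\iota$ with $\sum|\iota_j|/d_j$ minimal among the multi-orders that occur in the expansion of $s$. Then this vector is a non-zero multiple of $(t_l(x))_l$, whose height is $\nu\kappa\hat h_N(x)+o(\nu Q)$. Since $d_jh_j\sim Q$, we obtain
\[
\sum_j\frac{|\iota_j|}{\nu d_j}\ge\varepsilon'
\]
for a constant $\varepsilon'>0$.

\emph{The product theorem.}
Let $\Phi$ be the norm, under $p=\prod p_j$, of a non-zero $f_l$. It is a non-zero multihomogeneous polynomial of degrees $D_j\asymp\nu d_j$. Since $f_l$ divides $p^*\Phi$, the index of $\Phi$ at $p(x)$ with respect to the weights $D_j$ is bounded below by a positive constant. The coordinates of $Z_j$ satisfy integral equations over the first $e_j+1$ of them, with coefficients in $\Omega_j$. So the bound on the norms of $f_l$ gives $h(\Phi)=o(\nu Q)$.

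The ratios $D_j/D_{j+1}$ tend to infinity. By Faltings' product theorem (\cite[Theorems 3.1 and 3.3]{Fal}, \cite{Ev}), some $p_j(x_j)$ therefore lies on a proper subvariety of $\P^{e_j}$ of bounded degree and of height
\[
O\bigl((h(\Phi)+D_1+\dots+D_m)/D_j\bigr)=o(h_j).
\]
This subvariety is defined over $\Omega_j$, contrary to the definition of $Z_j$.
\end{proof}

\begin{lemma}\label{lem:rank}
Every approximate relation of a graded point has rank less than $e$.
\end{lemma}

\begin{proof}
Take a counterexample with $\sum\dim B_j$ minimal. We use the product form of Ax's theorem proved in \cite[\S3.2]{OAI}: if a linear map $\lambda$ is nowhere injective on the tangent spaces of $Z=\prod Z_j$, then there is a product $B'=\prod B_j'$ of abelian subvarieties with
\[
e-\dim Z/B'>\rk(\lambda|\Lie B').
\]
This applies by Lemma \ref{lem:vojta}, and $B'\ne0$.

Let $q\in\End C\otimes\R$ be the orthogonal projection with kernel $\lambda(\Lie B')$. Then $q\lambda$ factors through $\prod B_j/B_j'$, and
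\[
\rk q\lambda=\rk\lambda-\rk(\lambda|\Lie B')>\dim Z/B' .
\]
In particular $\prod B_j/B_j'\neq0$. After the zero factors are omitted, the image of $x$ is a graded point with loci $Z_j/B_j'$ and approximate relation $q\lambda$. This is a smaller counterexample.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:height}]
For each simple factor $S$ of $B$, the order of magnitude of $\hat h(f(x))$ defines a finite filtration of $\Hom(B,S)\otimes\Q$ by $\End S\otimes\Q$-subspaces. Choosing bases adapted to these filtrations, we may assume after an isogeny that $x$ is graded. Since $x_1,\dots,x_{j-1}$ are defined over $\Omega_j$, the locus of $x$ has dimension at least $e$.

Take the Lie algebra of the $i$-th subgroup and rescale its $j$-th block of coordinates by $h_j^{-1/2}$. The orthogonal projection with this kernel lies in $\End B\otimes\R$, has rank $r$, and kills $(h_j^{-1/2}x_j)_j\in B(\Qbar)\otimes\R$. These normalized points have bounded height. So the limit of the projections is an approximate relation of rank $r$, and Lemma \ref{lem:rank} gives $r<e$.
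\end{proof}

\section{Proof of Theorem \ref{thm:uncond}}

Let $S$ run through the simple factors of $A$ up to isogeny, and put $D_S=\End S\otimes\Q$. A \emph{module} $X$ is a collection of finite-dimensional $D_S$-subspaces $X_S\subset S(F)\otimes\Q$. Its \emph{constants} are its elements in $S(k)\otimes\Q$. We attach three numbers to $X$:
\begin{itemize}
\item $s(X)=\sum_S\dim S\cdot\dim_{D_S}X_S$;
\item $\ell(X)$ is the limit of the same sum, computed for the spaces spanned by the $i$-th terms of a basis of $X$;
\item $t(X)$ is the transcendence degree of a basis of $X$ over $k$.
\end{itemize}
Following Zilber \cite{Zil}, we consider the predimension $\delta=t+\ell-s$. Theorem \ref{thm:ZP}, applied to the locus of a basis, says that $\delta(X)\ge0$. Call $X$ \emph{tight} if $\delta(X)=0$. Modules of constants are tight.

The functions $t$ and $\ell$ are submodular, and $s$ is modular. Hence tight modules are closed under sums and intersections, and $t$ is modular on this lattice. By the Jordan--H\"older theorem, any two maximal chains between two given tight modules have the same increments $(\Delta s,\Delta t)$, up to order.

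\begin{lemma}\label{lem:trace}
Let $X_1$ be a tight module with constants $X_0\neq X_1$, and suppose that no tight module lies strictly between them. Then $X_1=X_0\oplus D_S\xi$ for a point $\xi\in S(F)$ with locus $S$. Moreover, $\xi_i$ lies in $(X_0)_S$ for almost all $i$, and $(X_0)_S\ne0$.
\end{lemma}

\begin{proof}
We first show that $\Delta t=\Delta s$ for the step $X_0\subset X_1$. Suppose not.

By the Mordell--Weil theorem, the spaces $S(K)\otimes\Q$ form a module $\Gamma$. Let $\tilde X$ be the sum of $\Gamma$ and the conjugates of $X_1$ over ${}^*K$. It is tight. For $K$ large these conjugates are the conjugates over $F_0$, so we may choose $K$ such that $\Gamma$ is the module of constants of $\tilde X$.

Add the conjugates to $\Gamma$ one at a time. Each non-trivial step is a minimal extension of tight modules, with the same increments as $X_0\subset X_1$. Thus no minimal step between $\Gamma$ and $\tilde X$ has $\Delta t=\Delta s$.

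Write $\tilde X=X^+\oplus X^-$, where $X^+$ consists of the Galois invariants and $X^-$ is the kernel of the trace. For $\Gamma\subseteq X'\subseteq X^+$, the $i$-th terms of $X'$ lie in $\Gamma$, so $\ell(X')=s(\Gamma)$. We also have $t(X')\le s(X')-s(\Gamma)$. Since $\delta(X')\ge0$, equality holds and $X'$ is tight. By the previous paragraph, $X^+=\Gamma$.

The $i$-th terms of $X^-$ have trace zero, so their span meets $\Gamma$ trivially. Hence $\delta(X^-)=\delta(\tilde X)=0$. But $X^-$ is non-zero and has no non-zero constants. By Northcott's theorem, the heights of its non-zero elements tend to infinity. Proposition \ref{prop:height}, applied to a basis, gives $\delta(X^-)>0$, a contradiction.

So $\Delta t=\Delta s$, and therefore $\ell(X_1)=\ell(X_0)$. As for $X^+$, all modules between $X_0$ and $X_1$ are then tight. Thus $X_1=X_0\oplus D_S\xi$, where $\xi$ has locus $S$ and $\xi_i\in(X_0)_S$. If $(X_0)_S$ were zero, the $\xi_i$ would be torsion points of bounded degree, and $\xi$ would be constant.
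\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uncond}]
Put $d=\dim V$. As in Section \ref{sec:red}, let $P\in A(\Omega)$ have locus $V$, with $P_i\in H_i$ and $\codim H_i\ge d$. It suffices to show that $T_PV+\Lie H=\Lie A$, since this sum is then direct.

Let $Y$ be the locus of $P$ over $F$, let $B_1$ be generated by $Y-Y$, and let $\pi\colon A\to A/B_1$ be the quotient map. Lemma \ref{lem:coset} and Proposition \ref{prop:large} give
\[
\Lie B_1=T_PY+(\Lie H\cap\Lie B_1).
\]
So it is enough to show that $\pi(V)$ is transverse to $\pi(H)$ at the $F$-point $\pi(P)$. The same equality gives
\[
\dim\pi(V)\le d-\dim Y\le\codim H-\dim B_1/(B_1\cap H)=\codim\pi(H).
\]
Let $X$ be the module spanned by the images of $\pi(P)$ in the simple factors. The last inequality shows that $\delta(X)\le0$. Hence $X$ is tight and $\dim\pi(V)=\codim\pi(H)$. It remains to prove that $T_{\pi(P)}\pi(V)\cap\Lie\pi(H)=0$.

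This is clear if $X$ equals its module of constants $X_0$. Otherwise choose a minimal tight module $X_1$ with $X_0\subsetneq X_1\subseteq X$, and let $S$ and $\xi$ be given by Lemma \ref{lem:trace}. Then $S$ is a factor of $A_0$ because $\xi$ is not constant, and of $A/A_0$ because $(X_0)_S\ne0$.

Since $X$ and $X_1$ are tight, $t(X)-t(X_1)=(s-\ell)(X)-(s-\ell)(X_1)$. The right side is a non-negative integer combination of the dimensions of the $S'$ with $X_{S'}\ne(X_1)_{S'}$, and these are factors of $A_0$. If it were positive, we would have $d\ge t(X)\ge\dim S+\dim S'$ for one of them, contrary to the hypothesis. So $t(X)=t(X_1)$.

After replacing $\xi$ by a multiple, write $\xi=f(\pi P)$ for a homomorphism $f$. We have just shown that $f$ is generically finite on $\pi(V)$. Let $f_0$ be a homomorphism, constant on $\pi(V)$, whose value there spans $X_0$. By Lemma \ref{lem:trace}, $\pi(P_i)$ satisfies a relation $n_if=\psi_if_0$ with $n_i\ne0$.

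As $X$ is tight and $\dim\pi(V)=\codim\pi(H)$, the multiples of $\pi(P_i)$ are dense in a subgroup of finite index of $\pi(H_i)$. So this relation holds on $\Lie\pi(H_i)$. A vector tangent to both $\pi(V)$ and $\pi(H)$ is killed by $df_0$, hence by $df$, and so it is zero.
\end{proof}

\section{An application to divisibility sequences}

Let $E$ be an elliptic curve over $\Qbar$ and let $P,Q$ be morphisms from a smooth curve to $E$, with no multiple of $P$ equal to $Q$. It is shown in \cite[\S9]{BCO} that the divisors $D_{nP,Q}$ cut out by $nP=Q$ are reduced outside a finite set independent of $n$. Theorem \ref{thm:main} extends this to any base, any abelian variety and any number of sections.

\begin{corollary}
Assume \textup{(BL)}. Let $\mathcal S$ be a smooth irreducible complex variety, let $A$ be a complex abelian variety, and let $\Lambda$ be a finitely generated group of morphisms $\mathcal S\to A$. There is a dense open subset $\mathcal S^\circ\subseteq\mathcal S$ such that the scheme $P^{-1}(0)\cap\mathcal S^\circ$ is smooth for every $P\in\Lambda$.
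\end{corollary}

\begin{proof}
Generators of $\Lambda$ define a morphism $f\colon\mathcal S\to A^m$. Let $V$ be the closure of its image, and let $B$ be the smallest algebraic subgroup containing $V$. The scheme $P^{-1}(0)$ is open in $(nP)^{-1}(0)$, so we may replace $\Lambda$ by $n\Lambda$ and assume that $B$ is connected.

Let $U\subseteq V$ be given by Theorem \ref{thm:main} in $B$. Let $\mathcal S^\circ$ be the dense open subset of $f^{-1}(U)$ on which the map to $U$ is smooth. For $P\in\Lambda$, the scheme $P^{-1}(0)$ is the inverse image of an algebraic subgroup $H\subseteq B$. Since $U\cap H$ is smooth, so is its inverse image in $\mathcal S^\circ$.
\end{proof}

\end{document}
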